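\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\aver}[1]{\langle #1\rangle}

\title{When sum-of-squares does not improve the Held--Karp ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $o(\sqrt N)$ levels of the sum-of-squares hierarchy, applied to the subtour relaxation on $N$ cities, leave the worst-case integrality ratio of the metric traveling salesman problem asymptotically unchanged. In particular, the ratio stays at least $4/3-o(1)$ in the symmetric case and $2-o(1)$ in the asymmetric case. If a bound on the cost is included among the constraints, the same holds for $o(N^{1/5})$ levels. Our solution is a random cycle cover, obtained by mixing product measures at Chebyshev nodes. The cover need not be connected, so multiplying by a subtour constraint gives a signed measure. We show that this signed measure is non-negative on squares by adapting Zhong's quadrature argument for the noncommutative AM-GM inequality.
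\end{abstract}

\section{Introduction}
In 1954, Dantzig, Fulkerson, and Johnson~\cite{dfj} introduced the subtour relaxation of the traveling salesman problem (TSP). Let $c$ be a metric on a set $V$ of at least three cities. By this we mean that $c\ge0$, $c(u,u)=0$, $c\not\equiv0$, and the triangle inequality holds. In the asymmetric case, the relaxation minimizes $c\cdot x=\sum_{u\ne v}c(u,v)x_{uv}$ over $x\ge0$ subject to
\begin{equation}\label{eq:lp}
x(\delta^+(v))=x(\delta^-(v))=1\quad(v\in V),\qquad
x(\delta^+(S))\ge1\quad(\emptyset\ne S\subsetneq V),
\end{equation}
where $\delta^+(S)$ and $\delta^-(S)$ are the arcs leaving and entering $S$. In the symmetric case there is one variable per edge, and the constraints are $x(\delta(v))=2$ and $x(\delta(S))\ge2$. The optimal value $\HK(c)$ is the Held--Karp bound~\cite{hk}. Write $\OPT(c)$ for the cost of a shortest tour, and let
\[
\gamma=\sup_c\frac{\OPT(c)}{\HK(c)}
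\]
be the integrality ratio. Each case has its own $\gamma$, and all our theorems apply to both. The symmetric ratio is at least $4/3$ by a classical example and less than $3/2$~\cite{kko}. The asymmetric ratio is at least $2$~\cite{cgk} and finite~\cite{stv}.

Lift-and-project hierarchies are the standard way to strengthen a relaxation, and their effect on $\gamma$ has been studied for two decades. In 2005, Cheung~\cite{cheung} showed that the symmetric lower bound $4/3$ survives any fixed number of rounds of the semidefinite Lov\'asz--Schrijver procedure. His construction allows $o(N)$ Lov\'asz--Schrijver rounds on $N$ cities; see~\cite{watson}. In the asymmetric case, Watson~\cite{watson} obtained the bound $3/2$ after one round, for a version of~\eqref{eq:lp}. Later, Cheriyan, Gao, Georgiou, and Singla~\cite{cggs} obtained $1+(1-\eps)/(2d+3)$ at level $d$ of the Sherali--Adams hierarchy, a bound that tends to $1$ as $d$ grows.

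These results do not cover the sum-of-squares (SOS) hierarchy~\cite{lasserre}, which refines both of the others~\cite{laurent}. They also leave open whether any of the three hierarchies lowers $\gamma$ itself. This note settles that question for all levels $o(\sqrt N)$.

\subsection{Motivation}
Write the subtour constraints as $g_S(x)\ge0$. A \emph{level-$d$ solution} is a linear functional $\pE$ on polynomials in $x$ of degree at most $2d+2$ with the following properties. It satisfies $\pE[1]=1$, it vanishes on the multiples of $x_e^2-x_e$ and of the degree equations, it is non-negative on squares, and
\begin{equation}\label{eq:loc}
\pE[g_S\,p^2]\ge0\qquad\text{for all }\emptyset\ne S\subsetneq V\text{ and }\deg p\le d.
\end{equation}
Let $\SOS_d(c)$ be the infimum of $\pE[c\cdot x]$ over level-$d$ solutions.

Condition~\eqref{eq:loc} can hold for a probability measure that often violates $g_S\ge0$. To see why informally, consider minimizing $Z=z_1+\dots+z_K$ over $\{0,1\}^K$ subject to $Z\ge1/2$. A measure that takes $Z=0$ and $Z=1$ with equal probability attains the fractional optimum. The test polynomial $p=1-Z$ rejects it, since
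\[
\mathbb E\left[(Z-\tfrac12)(1-Z)^2\right]=-\tfrac14 .
\]
Now add a light tail, spread over $1\le Z\le K$. The mean barely moves, but a successful test must be much larger at $Z=0$ than on the tail. Markov's inequality for polynomials suggests that this requires degree about $\sqrt K$. Effects of this kind underlie known SOS lower bounds for minimum knapsack and scheduling~\cite{klm,ksz} and for the ordering principle~\cite{potechin}.

For the TSP, a single measure has to satisfy all degree equations exactly. It also has to pass~\eqref{eq:loc} for exponentially many different cuts, some of which involve only a few cities. One may hope that these requirements exclude such measures. This leads to the question:

\textit{Is there a level $d$, fixed or growing slowly with the number of cities, at which the worst-case ratio $\OPT/\SOS_d$ stays below $\gamma$ by a constant?}

\subsection{Main results}
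Let $c^{(K)}$ be the metric obtained from $c$ by replacing every city with $K$ copies at mutual distance zero. Let $\gamma_d(N)$ be the supremum of $\OPT/\SOS_d$ over metrics with at most $N$ cities. Throughout, $d\ge1$.

\begin{theorem}\label{thm:main}
Let $c$ be a metric on $n$ cities, $0<\eps\le1$, and $K\ge3000\,n^3d^2/\eps^2$. Then
\[
\OPT(c^{(K)})=\OPT(c),\qquad \SOS_d(c^{(K)})\le(1+\eps)\HK(c).
\]
Consequently, if $d=o(\sqrt N)$, then $\gamma_d(N)\to\gamma$ as $N\to\infty$.
\end{theorem}

A hierarchy can become much stronger when the objective is turned into a constraint before lifting~\cite{cfg}. Let $\SOS_d^*(c)$ be the infimum of all $\beta$ for which some level-$d$ solution also satisfies
\begin{equation}\label{eq:budget}
\pE[(\beta-c\cdot x)\,p^2]\ge0\qquad\text{for all }\deg p\le d.
\end{equation}
Then $\HK\le\SOS_d\le\SOS_d^*\le\OPT$. Define $\gamma_d^*(N)$ as above, with $\SOS_d^*$ in place of $\SOS_d$.

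\begin{theorem}\label{thm:budget}
If $d=o(N^{1/5})$, then $\gamma^*_d(N)\to\gamma$ as $N\to\infty$.
\end{theorem}

Thus the answer is negative, whatever the value of $\gamma$ is. The conclusions carry over to the Sherali--Adams and Lov\'asz--Schrijver hierarchies by~\cite{laurent}. Zero distances are only a convenience: the solution in Theorem~\ref{thm:main} remains feasible when the copies are moved slightly apart, and all costs vary continuously. With the instances of Hougardy~\cite{hougardy}, the ratio is therefore at least $4/3-o(1)$ even for distinct points in the Euclidean plane.

The method comes from Zhong's proof of the noncommutative AM-GM inequality~\cite{zhong}, which builds on Grigoriev's knapsack lower bound~\cite{grigoriev}. Zhong places measures on the Boolean cube at Chebyshev nodes and shows that their weighted sum is non-negative on squares, although single terms are not. The reason is that the harmonic coefficients of a test function are polynomials in the node, so a quadrature rule relates the different nodes. We follow this scheme, including its inequality for polynomials with a multiple zero. We replace the uniform measures on slices by product measures, which lets one mixture handle all covering constraints at once.

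Section~\ref{sec:cube} proves the required statement on the Boolean cube. Section~\ref{sec:tours} turns it into cycle covers and proves both theorems. Section~\ref{sec:con} discusses their scope.

\subsection{AI disclosure}
This note, including its proofs, was produced by the AI system Claude. It has not been independently refereed.

\section{Proof on the Boolean cube}\label{sec:cube}
Given a finite measure $\mu$ on $\{0,1\}^K$ and a function $g$, we say that \emph{$g\ge0$ holds on squares} if
\[
\int g\,p^2\,d\mu\ge0\qquad\text{for every real polynomial $p$ of degree at most $d$}.
\]
Since $\mu$ is a positive measure, this property passes from $g$ to any pointwise larger function. The next theorem says that a point with small coordinates can be imitated by a probability measure, as far as covering constraints are concerned.

\begin{theorem}\label{thm:cube}
Let $b\ge1$, $0<\alpha\le1$, and let $\xi\in\mathbb R^K$ satisfy $0\le\xi_t\le\alpha^2/(112\,bd^2)$ for all $t$. There is a probability measure $\mu$ on $\{0,1\}^K$ with the following properties.
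\begin{enumerate}
\item[(i)] $\int z_t\,d\mu\le(1+2\alpha)\xi_t$ for every $t$.
\item[(ii)] For every $a\in[0,b]^K$ with $a\cdot\xi\ge1$, the inequality $a\cdot z-1\ge0$ holds on squares.
\item[(iii)] For every $B\subset[K]$ with $|B|\ge8d$, the inequality $\sum_{t\in B}(1-z_t)-1\ge0$ holds on squares.
\end{enumerate}
\end{theorem}

\subsection{Product measures}
Set
\begin{equation}\label{eq:tau}
\tau=\frac{\alpha^2}{56\,bd^2},\qquad \omega=\frac{\xi}{\tau}\in[0,\tfrac12]^K.
\end{equation}
For $y\in[0,1]$, let $\nu_y$ be the product measure under which $z_t=1$ with probability $\rho_t=y\omega_t$. In particular, $\nu_\tau$ has mean $\xi$.

Our nodes are the zeros of the shifted Chebyshev polynomial $T_d(1-2y)$,
\[
y_i=\sin^2\frac{(2i-1)\pi}{4d},\qquad 1\le i\le d.
\]
Differentiating $T_d(1-2y)=\prod_i(1-y/y_i)$ at $y=0$ and using $T_d'(1)=d^2$ gives
\begin{equation}\label{eq:nodes}
\sum_{i=1}^d\frac1{y_i}=2d^2,\qquad\text{and hence}\qquad y_i\ge\frac1{2d^2}.
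\end{equation}
Define
\begin{equation}\label{eq:mu}
\widetilde\mu=\nu_{y_0}+\eta\sum_{i=1}^d\frac{\nu_{y_i}}{y_i^2},\qquad
y_0=(1+\alpha)\tau,\qquad \eta=\frac{\alpha\tau}{2d^2}.
\end{equation}
The sum over $i$ is the light tail. Let $\mu$ be $\widetilde\mu$ divided by its total mass, which is at least $1$.

\subsection{Decomposition}
Fix a real polynomial $p$ of degree at most $d$. We may assume that it is multilinear. For $J\subset[K]$ write $\partial_J=\prod_{t\in J}\partial_t$, and let
\[
Q(y)=\int p^2\,d\nu_y,\qquad
I(y)=\sum_{t=1}^K\rho_t(1-\rho_t)\int(\partial_tp)^2\,d\nu_y .
\]
The following lemma is the biased Fourier expansion~\cite[Chapter 8]{odonnell}, with its dependence on $y$ made explicit. It takes the place of~\cite[Lemma 3.4]{zhong}.

\begin{lemma}\label{lem:har}
There are polynomials $R_0,\dots,R_d$ of degree at most $2d$, non-negative on $[0,1]$, such that $y^j$ divides $R_j$ and
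\[
Q=\sum_{j=0}^dR_j,\qquad I=\sum_{j=1}^d jR_j .
\]
In particular, $I\le dQ$ on $[0,1]$.
\end{lemma}
\begin{proof}
Taylor's formula at the point $y\omega$ reads
\[
p(z)=\sum_{|J|\le d}(\partial_Jp)(y\omega)\prod_{t\in J}(z_t-\rho_t).
\]
The products are orthogonal under $\nu_y$, with squared norms $\prod_{t\in J}\rho_t(1-\rho_t)$. Hence $Q=\sum_jR_j$, where
\[
R_j(y)=\sum_{|J|=j}\big((\partial_Jp)(y\omega)\big)^2\prod_{t\in J}y\omega_t(1-y\omega_t).
\]
This polynomial has degree at most $2(d-j)+2j$ and the other stated properties. The same expansion for $\partial_tp$ shows that the $t$-th term of $I$ collects exactly the sets $J$ containing $t$. Summing over $t$ gives the formula for $I$.
\end{proof}

The quantity $I$ limits how far the weight $p^2$ can lower the mean of a sum of literals.

\begin{lemma}\label{lem:shift}
Let $\ell=\sum_ta_t\ell_t$, where $0\le a_t\le b$ and each $\ell_t$ is either $z_t$ or $1-z_t$. Let $m=\int\ell\,d\nu_y$. Then
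\[
\sqrt{m\,Q(y)}\le\Big(\int\ell\,p^2\,d\nu_y\Big)^{1/2}+\sqrt{b\,I(y)}.
\]
\end{lemma}
\begin{proof}
All norms are taken in $L^2(\nu_y)$. Suppose that $\ell_t=z_t$, and let $p_1$ be $p$ with $z_t$ set to $1$. Then $p=p_1-(1-z_t)\partial_tp$, and neither $p_1$ nor $\partial_tp$ depends on $z_t$. Therefore
\[
\|p\|\le\|p_1\|+\sqrt{1-\rho_t}\,\|\partial_tp\|,\qquad \|z_tp\|=\sqrt{\rho_t}\,\|p_1\|.
\]
Multiplying the first relation by $\sqrt{\rho_t}$ gives
\[
\Big(\int\ell_t\,d\nu_y\Big)^{1/2}\|p\|\le\|\ell_tp\|+\sqrt{\rho_t(1-\rho_t)}\,\|\partial_tp\|.
\]
Exchanging the roles of $0$ and $1$ gives the same inequality for $\ell_t=1-z_t$. Multiply by $\sqrt{a_t}$ and apply the triangle inequality in $\mathbb R^K$, using $\ell_t^2=\ell_t$.
\end{proof}

\subsection{Quadrature estimates}
For a polynomial $G$, let
\[
\aver{G}=\frac1{2\pi}\int_0^{2\pi}G\Big(\sin^2\frac\theta2\Big)\,d\theta .
\]
The Gauss--Chebyshev rule states that
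\begin{equation}\label{eq:gauss}
\sum_{i=1}^dG(y_i)=d\,\aver{G}\qquad\text{whenever }\deg G\le2d-1.
\end{equation}
We need two inequalities in one variable. The first is classical, and the second is a form of~\cite[Lemma 3.10]{zhong}. Both are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:zero}
Let $G$ be a polynomial of degree less than $L$ that is non-negative on $[0,1]$ and divisible by $y^j$, where $j\ge0$. Then
\[
\max_{[0,1]}G\le L\,\aver{G},\qquad j(j+1)\,\aver{G}\le L^2\,\aver{yG}.
\]
\end{lemma}

We can now bound $I$, both on the tail and near zero, by the single quantity
\[
A=\sum_{i=1}^d\frac{Q(y_i)}{y_i}.
\]

\begin{lemma}\label{lem:quad}
We have
\[
\sum_{i=1}^d\frac{I(y_i)}{y_i^2}\le6d^2A,\qquad\text{and}\qquad
I(y)\le2yA\quad\text{for }0\le y\le\frac1{6d^2}.
\]
\end{lemma}
\begin{proof}
Let $A_j=\sum_iR_j(y_i)/y_i\ge0$, so that $A=\sum_{j=0}^dA_j$. We first show that
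\begin{equation}\label{eq:level}
j\sum_{i=1}^d\frac{R_j(y_i)}{y_i^2}\le6d^2A_j,\qquad 1\le j\le d.
\end{equation}
For $j\le3$, this follows from $1/y_i\le2d^2$. For $j\ge4$, apply Lemma~\ref{lem:zero} with $L=2d$ to $G=R_j/y^2$, which is divisible by $y^{j-2}$. Both $G$ and $yG$ have degree at most $2d-1$, so~\eqref{eq:gauss} gives
\[
(j-2)(j-1)\sum_{i=1}^d\frac{R_j(y_i)}{y_i^2}\le4d^2A_j .
\]
Since $(j-2)(j-1)\ge j$, this proves~\eqref{eq:level}. Summing over $j$ gives the first claim.

For the second claim, Lemma~\ref{lem:zero} and~\eqref{eq:gauss} show that $G(y)\le2\sum_iG(y_i)$ on $[0,1]$ for every $G$ of degree less than $2d$ that is non-negative there. Taking $G=R_1/y$ gives $R_1(y)\le2yA_1$. For $j\ge2$, taking $G=R_j/y^2$ and using~\eqref{eq:level} gives
\[
jR_j(y)\le12d^2y^2A_j\le2yA_j .
\]
Summing over $j$ finishes the proof.
\end{proof}

\begin{remark}
Using only $I\le dQ$ at each node would give $2d^3A$ in the first claim, and hence only $o(N^{1/3})$ levels in Theorem~\ref{thm:main}. As in~\cite{zhong}, the square-root range comes from treating the nodes together.
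\end{remark}

\subsection{Proof of Theorem~\ref{thm:cube}}
It suffices to verify the three properties for $\widetilde\mu$. By~\eqref{eq:nodes} and~\eqref{eq:mu},
\[
\int z_t\,d\widetilde\mu=\omega_t\,(y_0+2d^2\eta)=(1+2\alpha)\xi_t,
\]
which proves (i).

For (ii), the mean of $a\cdot z$ under $\nu_y$ is $y\,a\cdot\omega\ge y/\tau$. Square the inequality of Lemma~\ref{lem:shift} and use $(r+s)^2\le(1+\alpha)r^2+(2/\alpha)s^2$. This gives
\begin{equation}\label{eq:node}
(1+\alpha)\int(a\cdot z-1)\,p^2\,d\nu_y\ge\Big(\frac y\tau-1-\alpha\Big)Q(y)-\frac{2b}{\alpha}\,I(y).
\end{equation}
The coefficient of $Q$ vanishes at $y_0$. For $i\ge1$, \eqref{eq:tau} and~\eqref{eq:nodes} give $y_i/\tau\ge4$, so the coefficient is at least $y_i/(2\tau)$. Also $y_0\le2\tau\le1/(6d^2)$. Summing~\eqref{eq:node} with the weights in~\eqref{eq:mu} and applying Lemma~\ref{lem:quad}, we obtain
\[
\begin{aligned}
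(1+\alpha)\int(a\cdot z-1)\,p^2\,d\widetilde\mu
&\ge\frac{\eta}{2\tau}A-\frac{2b}{\alpha}\big(2y_0+6d^2\eta\big)A\\
&\ge\Big(\frac{\alpha}{4d^2}-\frac{14\,b\tau}{\alpha}\Big)A=0 .
\end{aligned}
\]
Here we used $2y_0\le4\tau$ and $6d^2\eta\le3\tau$.

For (iii), let $\ell=\sum_{t\in B}(1-z_t)$. Since $\rho_t\le1/2$, its mean under every $\nu_y$ is at least $4d$. Lemma~\ref{lem:shift}, with $1$ in place of $b$, and the bound $I\le dQ$ give
\[
\Big(\int\ell\,p^2\,d\nu_y\Big)^{1/2}\ge\sqrt{4d\,Q(y)}-\sqrt{d\,Q(y)}\ge\sqrt{Q(y)}.
\]
Thus (iii) holds for each $\nu_y$, and hence for $\widetilde\mu$. \qed

\section{Proof on tours}\label{sec:tours}
We work with directed cycle covers, and this also treats the symmetric case. A feasible point $x$ of the symmetric relaxation gives the feasible point $x_{uv}=x_{\{u,v\}}/2$ of~\eqref{eq:lp}, with the same cost. Conversely, our covers will have no cycle of length less than three. Forgetting directions therefore gives a $0/1$ edge vector of the same cost, in which every degree is $2$ and every cut has twice its directed value. So it is enough to verify the directed constraints.

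\subsection{Cycle covers}\label{sec:cover}
Let $c,n,\eps,K$ be as in Theorem~\ref{thm:main}, and let $x$ be a feasible point of~\eqref{eq:lp} of cost $\HK(c)$. With $x_{uu}=0$, it is a doubly stochastic matrix. By the theorems of Birkhoff and Carath\'eodory, it is a convex combination of at most $(n-1)^2+1<n^2$ permutation matrices. Adding terms of weight zero, we write
\[
x_{uv}=\sum_{t=1}^{n^2}\lambda_t\,\mathbf 1[\sigma_t(u)=v],\qquad \lambda_t\ge0,\qquad\sum_{t=1}^{n^2}\lambda_t=1,
\]
where $\sigma_1$ is the identity and $\lambda_1=0$. With $c(\sigma)=\sum_uc(u,\sigma(u))$, this gives
\begin{equation}\label{eq:birk}
\sum_{t=1}^{n^2}\lambda_t\,c(\sigma_t)=\HK(c),\qquad
\sum_{t=1}^{n^2}\lambda_t\,|\sigma_t(U)\setminus U|\ge1\quad(\emptyset\ne U\subsetneq V).
\end{equation}

Extend $\sigma_t$ and $\lambda_t$ to $1\le t\le K$ with period $n^2$. There are $k=\lfloor K/n^2\rfloor$ complete periods, which we call \emph{blocks}. Put $\alpha=\eps/5$. The assumption on $K$ gives
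\begin{equation}\label{eq:k}
k-8d\ge\frac{2800\,nd^2}{\eps^2}=\frac{112\,nd^2}{\alpha^2}.
\end{equation}
Let $\xi_t=\lambda_t/(k-8d)$ if $t$ lies in a block, and $\xi_t=0$ otherwise. By~\eqref{eq:k}, Theorem~\ref{thm:cube} applies with $b=n$. Let $\mu$ be the measure it provides.

Arrange the cities of $c^{(K)}$ in layers, as $V\times\bbZ_K$. For $z\in\{0,1\}^K$, take the arcs
\[
(u,t)\longrightarrow
\begin{cases}
(u,t+1), & z_t=0,\\
(\sigma_t(u),t+1), & z_t=1.
\end{cases}
\]
Every city has one incoming and one outgoing arc, and every cycle length is a multiple of $K$. Let $X(z)$ be the incidence vector of this cover. Each entry of $X(z)$ is an affine function of $z$, and the cost of the cover is
\begin{equation}\label{eq:cost}
C(z)=\sum_{t=1}^Kz_t\,c(\sigma_t).
\end{equation}

\subsection{Subtour constraints on squares}
\begin{lemma}\label{lem:cut}
For every $\emptyset\ne S\subsetneq V\times\bbZ_K$, the inequality $X(z)(\delta^+(S))-1\ge0$ holds on squares under $\mu$.
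\end{lemma}
\begin{proof}
Let $U_t=\{u:(u,t)\in S\}$ and $a_t=|\sigma_t(U_t)\setminus U_{t+1}|\in[0,n]$. Then
\begin{equation}\label{eq:cut}
X(z)(\delta^+(S))=\sum_{t=1}^K\Big((1-z_t)\,|U_t\setminus U_{t+1}|+a_tz_t\Big),
\end{equation}
and every term is non-negative.

If the sizes $|U_t|$ are not all equal, then $|U_t|>|U_{t+1}|$ for some $t\in\bbZ_K$. That term of~\eqref{eq:cut} is at least $1$ for both values of $z_t$, so the constraint holds pointwise.

Now assume that the sizes are equal. Then every $U_t$ is a nonempty proper subset of $V$. Let $B=\{t:U_t\ne U_{t+1}\}$. If $|B|\ge8d$, then~\eqref{eq:cut} is at least $\sum_{t\in B}(1-z_t)$, and Theorem~\ref{thm:cube}(iii) applies.

If $|B|<8d$, then at least $k-8d$ blocks are disjoint from $B$. On such a block, all the sets $U_t$ and $U_{t+1}$ equal one set $U$, so $a_t=|\sigma_t(U)\setminus U|$. By~\eqref{eq:birk}, the block contributes at least $1/(k-8d)$ to $a\cdot\xi$. Hence $a\cdot\xi\ge1$. Since~\eqref{eq:cut} is at least $a\cdot z$, Theorem~\ref{thm:cube}(ii) applies.
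\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Define
\[
\pE[f]=\int f(X(z))\,d\mu(z).
\]
This is an expectation over cycle covers, so it satisfies the Boolean and degree equations and is non-negative on all squares. A polynomial of degree at most $d$ in the arc or edge variables has degree at most $d$ in $z$. Thus Lemma~\ref{lem:cut} gives~\eqref{eq:loc}, and $\pE$ is a level-$d$ solution.

By~\eqref{eq:k}, $k/(k-8d)\le1+\alpha$. Theorem~\ref{thm:cube}(i), \eqref{eq:birk}, and~\eqref{eq:cost} now give
\begin{equation}\label{eq:mean}
\int C\,d\mu\le(1+2\alpha)\frac{k}{k-8d}\,\HK(c)\le(1+5\alpha)\HK(c)=(1+\eps)\HK(c).
\end{equation}

A tour for $c$ gives a tour for $c^{(K)}$ of the same cost by visiting the copies of each city consecutively. A tour for $c^{(K)}$ can be shortcut to a single layer without increasing its cost. Hence $\OPT(c^{(K)})=\OPT(c)$.

Finally, $\gamma_d(N)\le\gamma$ because $\SOS_d\ge\HK$. Fix $c$ and $\eps$, and suppose that $d=o(\sqrt N)$. For large $N$, the value $K=\lfloor N/n\rfloor$ satisfies the hypothesis, so
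\[
\liminf_{N\to\infty}\gamma_d(N)\ge\frac{\OPT(c)}{(1+\eps)\HK(c)}.
\]
Take the supremum over $c$ and let $\eps\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:budget}}
The tail of $\mu$ contains expensive covers, which~\eqref{eq:budget} can detect. We therefore join many independent copies of the construction, so that a test of degree $d$ has little effect on the total cost.

Fix $c$ and $\eps$, and take $K=\lceil3000\,n^3d^2/\eps^2\rceil$ in Section~\ref{sec:cover}. Let
\[
m=(1+\eps)\HK(c),\qquad \Lambda=Kn\max_{u,v}c(u,v),\qquad M=\Big\lceil\frac{\Lambda d}{\eps^2m}\Big\rceil .
\]
By~\eqref{eq:cost} and~\eqref{eq:mean}, the cost $C$ takes values in $[0,\Lambda]$ and has mean at most $m$.

Choose a city $o\in V$. On $W=V\times\bbZ_K\times\bbZ_M$, let $\phi_i(u,t,i')$ equal $u$ if $i'=i$ and $o$ otherwise. Define
\[
\widehat c(w,w')=\sum_{i\in\bbZ_M}c\big(\phi_i(w),\phi_i(w')\big).
\]
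This is a metric, and it is symmetric if $c$ is. Each $\phi_i$ maps a tour of $W$ to a closed walk through all of $V$. Therefore
\begin{equation}\label{eq:opt}
\OPT(\widehat c\,)\ge M\cdot\OPT(c).
\end{equation}

Sample $z^{(i)}$, $i\in\bbZ_M$, independently from $\mu$, and place the cover $X(z^{(i)})$ on the $i$-th copy. Since $\sigma_1$ is the identity, this cover always contains the arc $(o,1,i)\to(o,2,i)$. For every $i$, replace that arc by $(o,1,i)\to(o,2,i+1)$, which has cost zero. The result is a cycle cover of $W$ in which each arc still advances one layer. Its entries are affine in the $z^{(i)}$, and its cost is $\sum_iC_i$, where $C_i=C(z^{(i)})$. Let $\pE$ be the expectation over this cover.

We first check~\eqref{eq:loc}. Let $\emptyset\ne S\subsetneq W$, and let $S_i$ be its intersection with the $i$-th copy. There are three cases.
\begin{enumerate}
\item Some $S_i$ contains exactly one of $(o,1,i)$ and $(o,2,i)$. The unchanged arcs of copy $i$ contain a path from $(o,2,i)$ to $(o,1,i)$, so some arc enters or leaves $S$. A cycle cover has equally many arcs of the two kinds. Hence the constraint holds pointwise.
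\item The first case does not occur, and some $S_i$ is a nonempty proper subset of its copy. The arc removed from copy $i$ did not leave $S_i$, so the cut is at least $X(z^{(i)})(\delta^+(S_i))$. Fix the variables of the other copies, apply Lemma~\ref{lem:cut}, and then integrate over them.
\item The set $S$ is a union of whole copies. Then one of the new arcs leaves $S$, and the constraint holds pointwise.
\end{enumerate}

Next we check~\eqref{eq:budget}. Let $p$ have degree at most $d$, and let $E_i$ denote averaging over $z^{(i)}$. The operators $1-E_i$ are commuting orthogonal projections on $L^2(\mu^{\otimes M})$. Each monomial of $p$ involves at most $d$ copies, so any product of $d+1$ distinct such projections annihilates $p$. Decomposing $p$ into their joint eigenspaces (the Efron--Stein decomposition) gives
\[
\sum_i\|p-E_ip\|^2\le d\,\|p\|^2 .
\]
Since $E_ip$ is independent of $C_i$,
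\[
\|\sqrt{C_i}\,p\|\le\|\sqrt{C_i}\,E_ip\|+\sqrt\Lambda\,\|p-E_ip\|
\le\sqrt m\,\|p\|+\sqrt\Lambda\,\|p-E_ip\| .
\]
The triangle inequality in $\mathbb R^M$ and the choice of $M$ give
\[
\Big(\pE\Big[\sum_iC_i\,p^2\Big]\Big)^{1/2}\le\big(\sqrt{Mm}+\sqrt{\Lambda d}\,\big)\|p\|\le(1+\eps)\sqrt{Mm}\,\|p\| .
\]
Thus~\eqref{eq:budget} holds with $\beta=(1+\eps)^2Mm$. Together with~\eqref{eq:opt}, this yields
\[
\frac{\OPT(\widehat c\,)}{\SOS_d^*(\widehat c\,)}\ge\frac{\OPT(c)}{(1+\eps)^3\,\HK(c)} .
\]
For fixed $c$ and $\eps$, we have $K=O(d^2)$ and $M=O(d^3)$, so $|W|=nKM=O(d^5)$. If $d=o(N^{1/5})$, then $|W|\le N$ for large $N$. Since also $\gamma_d^*(N)\le\gamma$, the theorem follows by taking the supremum over $c$ and letting $\eps\to0$. \qed

\section{Concluding remarks}\label{sec:con}
We have shown that the subtour relaxation keeps its worst-case ratio through $o(\sqrt N)$ levels of SOS. The solution is a probability measure on cycle covers, so the theorems remain true if any inequalities valid for all cycle covers are added, such as the $2$-matching inequalities. Theorem~\ref{thm:cube} also applies directly to any covering program with a $0/1$ matrix, right-hand sides $1$, and non-negative costs. If each column is repeated at least $112d^2/\alpha^2$ times, then spreading an optimal fractional solution evenly over the copies shows that the level-$d$ value is at most $1+2\alpha$ times the linear programming value.

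Our results concern the hierarchy in the edge variables, as do the earlier results~\cite{cheung,watson,cggs}. The instances contain clusters of nearly coincident cities, which an algorithm could contract first. We therefore make no claim about computational hardness, about shortest-path metrics of unweighted graphs, or about hierarchies built on formulations with additional variables. We also do not know whether Theorem~\ref{thm:main} extends to all levels $d=o(N)$.

\appendix
\section{Proof of Lemma~\ref{lem:zero}}\label{sec:app}
We may assume that $G\not\equiv0$, so $j<L$. The function $G(\sin^2(\theta/2))$ is a non-negative trigonometric polynomial of degree less than $L$. By the Fej\'er--Riesz theorem, it equals $|\varphi(\theta)|^2$ for some
\[
\varphi(\theta)=\sum_{l=0}^{L-1}\varphi_l\,e^{\mathrm il\theta}.
\]
Parseval's identity gives $\aver{G}=\sum_l|\varphi_l|^2$. The first inequality then follows from Cauchy--Schwarz.

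For the second inequality, note that $\varphi(\theta)=O(|\theta|^j)$ as $\theta\to0$. Therefore
\begin{equation}\label{eq:orth}
\sum_{l=0}^{L-1}l^r\varphi_l=0,\qquad 0\le r<j.
\end{equation}
Define an operator $H$ on $\mathbb C^L$ by
\[
(Hf)_l=h_l-h_{l+1},\qquad h_l=l(L-l)(f_l-f_{l-1}),\qquad h_0=h_L=0.
\]
This is the difference operator of the discrete Chebyshev polynomials. Summation by parts shows that it is Hermitian, with quadratic form $\sum_{l=1}^{L-1}l(L-l)|f_l-f_{l-1}|^2$. It annihilates constants. If $f_l=l^r$ with $r\ge1$, then $h_l$ is a polynomial in $l$ with leading term $-rl^{r+1}$, so $(Hf)_l$ has leading term $r(r+1)l^r$.

Thus $H$ is triangular in the basis $1,l,\dots,l^{L-1}$, with diagonal entries $r(r+1)$. The orthogonal complement of the first $j$ basis vectors is invariant under $H$, and the eigenvalues on it are at least $j(j+1)$. By~\eqref{eq:orth}, the vector $(\varphi_l)$ lies in this complement. Using $l(L-l)\le L^2/4$ and $|1-e^{\mathrm i\theta}|^2=4\sin^2(\theta/2)$, we conclude that
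\[
j(j+1)\aver{G}\le\frac{L^2}4\sum_{l=1}^{L-1}|\varphi_l-\varphi_{l-1}|^2
\le\frac{L^2}{4}\cdot\frac1{2\pi}\int_0^{2\pi}\big|(1-e^{\mathrm i\theta})\varphi(\theta)\big|^2d\theta=L^2\aver{yG}.
\]
This proves the lemma. \qed

\end{document}
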